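\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Half-Smash Products and the Ganea Condition:\\ a Proof by Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iwase, Stanley and Strom proved that if $\cat(X\times A)=\cat(X)$, where $A$
is noncontractible and highly enough connected, then the product inequality
for $X$ and $A\rtimes B$ is strict, whatever $B$ may be. We give a short proof
from the covering definition of Lusternik-Schnirelmann category. A categorical
cover of $X\times A$ is modified along $X\times *$ and then multiplied by $B$.
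No Ganea fibrations, cone decompositions or homotopy pushout diagrams are
needed.
\end{abstract}

\section*{Introduction}

Lusternik-Schnirelmann category is subadditive on products:
$\cat(X\times Y)\leq\cat(X)+\cat(Y)$ \cite{Bassi,Fox}. Multiplying $X$ by a
sphere of positive dimension therefore raises its category by at most one, and
$X$ satisfies the \emph{Ganea condition} if the increase always takes place.
Ganea \cite{Ganea} asked whether the condition can fail, and Iwase
\cite{Iwase} showed that it can. The failure in his examples comes from a Hopf
invariant that vanishes after $r$ suspensions, hence also after $r+1$. He
proposed that the same pattern holds in general \cite[Conj.~1.4]{Iwase}.

\begin{conj}
The equation $\cat(X\times S^r)=\cat(X)$ implies the equation
$\cat(X\times S^{r+1})=\cat(X)$.
\end{conj}

Iwase, Stanley and Strom \cite{ISS} confirmed this for large $r$. The purpose
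of this paper is to give an elementary proof of their results, which are the
two theorems and the corollary below. Throughout, $c$ and $r$ are positive
integers.

\begin{thm}\label{thm:spheres}
Let $X$ be $(c-1)$-connected. If $\cat(X\times S^r)=\cat(X)$ for some
$r\geq\dim(X)-c\cdot\cat(X)+2$, then $\cat(X\times S^t)=\cat(X)$ whenever
$t\geq r$.
\end{thm}

Their main theorem allows other spaces in place of the sphere. It concerns the
half-smash product $A\rtimes B=(A\times B)/(*\times B)$.

\begin{thm}\label{thm:main}
Suppose that $X$ is $(c-1)$-connected, that $A$ is $(r-1)$-connected and
noncontractible, and that $r\geq\dim(X)-c\cdot\cat(X)+2$. If
$\cat(X\times A)=\cat(X)$, then every space $B$ satisfies
$$
\cat(X\times(A\rtimes B))<\cat(X)+\cat(A\rtimes B).
$$
\end{thm}

The statement in \cite{ISS} has a strict inequality for $r$, so ours includes
one more value. It also leaves tacit the assumption that $A$ is
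noncontractible. That assumption is used in \cite[Prop.~5]{ISS}, and it is
necessary: for contractible $A$ the conclusion reads $\cat(X)<\cat(X)$.

\begin{cor}
If the space $A$ in Theorem~\ref{thm:main} is a suspension, then
$\cat(X\times(A\wedge B))=\cat(X)$ for all $B$.
\end{cor}

Indeed, $A\rtimes B\simeq A\vee(A\wedge B)$ is then a suspension, so
Theorem~\ref{thm:main} gives $\cat(X\times(A\rtimes B))\leq\cat(X)$. This
product dominates $X\times(A\wedge B)$, which in turn dominates $X$.
Theorem~\ref{thm:spheres} follows on taking $A=S^r$ and $B=S^{t-r}$.

Let us compare the methods. With $n=\cat(X)$, the proof in \cite{ISS} works
with the union $G_n(X)\cup(G_{n-1}(X)\times A)$ built from Ganea spaces. It
obtains a section over $X\times A$ from a theorem on products of Ganea
fibrations, adjusts the section along $X\times *$ using the connectivity of
the fibers, and passes to homotopy pushouts. The final estimate uses Baues'
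theorem on products of mapping cones and the relation between category and
cone length. Stanley and Strom \cite{SS} later proved that
$\cat(X\times(A\rtimes B))=\cat(X\times A)$ for sufficiently highly connected
$A$, in particular when the connectivity of $A$ exceeds $\dim(X)$. We use no
result of either paper.

Our argument runs as follows. A categorical subset $U$ of $X\times A$ yields
one of $X\times(A\rtimes B)$, provided that the nullhomotopy of $U\to A$ can be
kept stationary along $X\times *$. The obstruction is a map into $\Omega A$.
To make the product inequality strict, it is enough to remove this obstruction
for \emph{one} member of the cover. Each of the other $n$ members can take over
$c$ dimensions of $X\times *$ and still map trivially to $X$. This leaves the
last member a piece of homotopy dimension at most $\dim(X)-nc\leq r-2$, on
which every map to $\Omega A$ is trivial.

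The plan of singling out one piece and working relative to $X\times *$ comes
from \cite{ISS}, and Proposition~\ref{prop:strict} is a covering counterpart of
\cite[Prop.~5]{ISS}. We prove it by the classical argument for the product
inequality \cite{Fox,CLOT}. Grouping barycenters by dimension, as in
Proposition~\ref{prop:cover}, is a standard way to prove Grossman's estimate
$\cat(X)\leq\dim(X)/c$ \cite{Grossman}. The device of thinning one member of a
categorical cover by handing barycentric stars to the others also appears in
work of Dranishnikov \cite{Dranishnikov}.

\medskip
\noindent\textbf{Organization of the paper}\quad
Section~1 fixes conventions. Section~2 identifies the kind of cover that makes
the product inequality strict, and carries out the modification along
$X\times *$. Section~3 combines the two to prove Theorem~\ref{thm:main}.

\section{Preliminaries}

Spaces have the pointed homotopy type of CW complexes, and products carry the
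compactly generated topology. Homotopies are free unless we say otherwise. A
complex of negative dimension is empty, and $S/\emptyset$ means $S$ with a
disjoint point added.

\subsection{Covers and Category}

A map from $Y$ to a path-connected space is \emph{null on} $S\subseteq Y$ if
its restriction to $S$ is homotopic to a constant map. When $Y$ is
path-connected, $S$ is \emph{categorical} if $1_Y$ is null on $S$, and
$\cat(Y)$ is the least $n$ such that $Y$ is a union of $n+1$ open categorical
sets. This agrees with the definition used in \cite{ISS}, and it does not
increase on passing to a homotopy retract; see \cite{CLOT}. A subset of a
product is categorical exactly when both projections are null on it.

We need three textbook facts about complexes.
\begin{enumerate}
\item[(1)] A CW complex is homotopy equivalent to a simplicial complex of the
same dimension \cite[Thm.~2C.5]{Hatcher}.
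\item[(2)] Given an open cover of a simplicial complex, there is a subdivision
in which each closed simplex lies in a member of the cover
\cite[Thm.~16.4]{Munkres}. So a simplicial complex of category $n$ is, after
subdivision, a union of $n+1$ categorical subcomplexes.
\item[(3)] A subcomplex $S$ of a CW complex has the homotopy extension property
and is a deformation retract of an open neighborhood
\cite[Props.~0.16 and A.5]{Hatcher}. So a map that is null on $S$ is null on an
open neighborhood of $S$, and it is homotopic to a map sending $S$ to any
prescribed point.
\end{enumerate}

\subsection{Half-Smash Products}\label{sec:half}

Let $A$ and $B$ be based CW complexes with $A$ connected, and let
$CB\supseteq B$ be the unreduced cone. Our model for $A\rtimes B$ is
$$
Z=(A\times B)\cup(*\times CB)\subseteq A\times CB.
$$
Collapsing the contractible subcomplex $*\times CB$ gives
$Z\simeq A\rtimes B$.

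If $0<\cat(A)<\infty$, then $0<\cat(Z)<\infty$. The first inequality holds
because $A$ is a retract of $Z$. For the second, if $S$ is categorical in $A$,
then $S\times B$ deforms into the cone and so is categorical in $Z$. By (1)
and (2), we may assume that finitely many such subcomplexes, together with the
cone, cover $Z$. Now apply (3).

\section{An Auxiliary Cover}

\subsection{A Criterion for Strict Inequality}

The usual proof of the product inequality intersects two covers and groups the
intersections along diagonals. We save one set by making the last diagonal
empty.

\begin{prop}\label{prop:strict}
Let $X$ and $Z$ be connected CW complexes with $0<\cat(Z)<\infty$. Suppose that
$X\times Z$, in some CW structure, is a union of subcomplexes $W_0,\dots,W_n$
such that $\pr_X$ is null on every $W_i$ and $\pr_Z$ is null on $W_n$. Then
$\cat(X\times Z)<n+\cat(Z)$.
\end{prop}

\begin{proof}
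Let $k=\cat(Z)$. Choose an open categorical cover $O_0,\dots,O_k$ of $Z$ and a
partition of unity $t_0,\dots,t_k$ with $\supp(t_j)\subseteq O_j$. Since $Z$ is
not contractible, there is a point $z\notin O_k$. By (3), $\pr_Z$ is homotopic
to a map $f$ sending $W_n$ to $z$, and each $W_i$ has an open neighborhood
$V_i$ on which $\pr_X$ is null. The closed set $f^{-1}(\supp(t_k))$ misses
$W_n$, so we may remove it from $V_n$. Let $s_0,\dots,s_n$ be a partition of
unity subordinate to $V_0,\dots,V_n$.

Put $S_i=s_0+\dots+s_i$ and $T_j=(t_0+\dots+t_j)\circ f$, with
$S_{-1}=T_{-1}=0$. For $0\leq i\leq n$ and $0\leq j\leq k$, let $Q_{ij}$ be the
set of points $y\in X\times Z$ for which the open intervals
$$
\bigl(S_{i-1}(y),\,S_i(y)\bigr)
\qquad\text{and}\qquad
\bigl(T_{j-1}(y),\,T_j(y)\bigr)
$$
meet. These sets are open. They cover $X\times Z$, because each of the two
families of intervals fills all but finitely many points of $[0,1]$. They are
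categorical, because $\pr_X$ and $f\simeq\pr_Z$ are null on
$V_i\cap f^{-1}(O_j)\supseteq Q_{ij}$.

If $i<i'$ and $j>j'$, then $Q_{ij}$ and $Q_{i'j'}$ are disjoint, since at a
common point we would have
$$
T_{j-1}<S_i\leq S_{i'-1}<T_{j'}\leq T_{j-1}.
$$
Hence the disjoint unions $\bigcup_{i+j=m}Q_{ij}$, for $0\leq m\leq n+k$, form
an open categorical cover. The last of them is $Q_{nk}$, which is empty because
$t_k\circ f$ vanishes on $V_n$.
\end{proof}

\subsection{Modifying a Cover along $X\times *$}

From now on we identify $X$ with $X\times *\subseteq X\times A$.

\begin{prop}\label{prop:cover}
Let $X$ and $A$ be connected simplicial complexes, based at vertices, with $X$
$(c-1)$-connected and $\cat(X\times A)=n$. In a suitable triangulation of
$X\times A$ there are subcomplexes $M_i\subseteq U_i$, for $0\leq i\leq n$,
such that
\begin{enumerate}
\item[\rm(a)] $\bigcup_i U_i=X\times A$ and $\bigcup_i M_i=X$,
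\item[\rm(b)] $\pr_X$ is null on every $U_i$ and $\pr_A$ is null on $U_n$, and
\item[\rm(c)] $M_n$ deformation retracts to a complex of dimension at most
$\dim(X)-nc$.
\end{enumerate}
\end{prop}

\begin{proof}
By (2), we can triangulate $X\times A$ so that $X$ is a subcomplex and
$X\times A$ is a union of categorical subcomplexes $C_0,\dots,C_n$. Let $X'$ be
the barycentric subdivision of the subcomplex $X$. Label each vertex of $X'$ by
the dimension of the simplex whose barycenter it is. For $i<n$, let
$K_i\subseteq X'$ be the full subcomplex on the vertices with labels
$ic,\dots,ic+c-1$, and let $K_n$ be the full subcomplex on the remaining
vertices. The vertices of a simplex have distinct labels, so
$$
\dim(K_i)\leq c-1\quad(i<n),\qquad \dim(K_n)\leq\dim(X)-nc.
$$

Let $N_i$ be the set of points of $X'$ whose largest barycentric coordinate is
attained at some vertex of $K_i$. The $N_i$ cover $X$. They are subcomplexes of
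the second barycentric subdivision of $X\times A$, which is the triangulation
we use. Scale the coordinates at the vertices outside $K_i$ linearly to zero,
and renormalize. This deformation retracts $N_i$ to $K_i$, and no point leaves
a closed simplex of $X'$ that contains it. It therefore deformation retracts
the pair $(N_i,N_i\cap C_i)$ to $(K_i,K_i\cap C_i)$.

Now define
$$
\begin{array}{lll}
U_i=C_i\cup N_i,\quad & M_i=U_i\cap X & \quad\text{for } i<n,\\[2pt]
U_n=C_n, & M_n=C_n\cap N_n. &
\end{array}
$$
A point of $X$ that lies in no $C_i$ or $N_i$ with $i<n$ lies in both $C_n$ and
$N_n$. This proves (a), and the retraction of $M_n$ to $C_n\cap K_n$ proves
(c).

For (b), both projections are null on $U_n=C_n$. If $i<n$, then $\pr_X$ is null
on $C_i$, so by (3) its restriction to $U_i$ factors up to homotopy through
$$
U_i/C_i=N_i/(N_i\cap C_i)\simeq K_i/(K_i\cap C_i).
$$
The last complex has dimension at most $c-1$, so every map from it to the
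$(c-1)$-connected space $X$ is nullhomotopic.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (1), we may take $X$ and $A$ to be simplicial complexes based at vertices,
and $B$ to be a CW complex. Put $n=\cat(X)=\cat(X\times A)$, and let
$Z\simeq A\rtimes B$ be the model of Section~\ref{sec:half}. Since $A$ is a
noncontractible retract of $X\times A$, we have $0<\cat(A)\leq n$, and so
$0<\cat(Z)<\infty$.

Take $M_i\subseteq U_i$ from Proposition~\ref{prop:cover}. By part (a), the
complex
$$
X\times Z=\bigl((X\times A)\times B\bigr)\cup(X\times CB)
\subseteq(X\times A)\times CB
$$
is the union of the subcomplexes
$$
W_i=(U_i\times B)\cup(M_i\times CB),\qquad 0\leq i\leq n.
$$
The projection $W_i\to X$ factors through $\pr_X\colon U_i\to X$, so it is
nullhomotopic by part (b).

Lemma~\ref{lem:stationary} below provides a homotopy $h_t\colon U_n\to A$ from
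$\pr_A$ to $*$ that sends $M_n$ to $*$ at all times. Because of this last
property, the formula
$$
(u,b)\longmapsto(h_t(u),b),\qquad (u,b)\in W_n\subseteq U_n\times CB,
$$
defines a homotopy with values in $Z$. It starts at $\pr_Z$ and ends in the
cone $*\times CB$, so $\pr_Z$ is null on $W_n$. Proposition~\ref{prop:strict}
now gives $\cat(X\times Z)<n+\cat(Z)$.
\end{proof}

\begin{lem}\label{lem:stationary}
In the situation above, $\pr_A\colon U_n\to A$ is homotopic to $*$ relative to
$M_n$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:cover}(b) there is a homotopy
$H\colon U_n\times I\to A$ from $\pr_A$ to $*$. Both ends send
$M_n\subseteq X\times *$ to the base point, so the restriction of $H$ to
$M_n\times I$ is adjoint to a map $M_n\to\Omega A$. The space $\Omega A$ is
$(r-2)$-connected, and by Proposition~\ref{prop:cover}(c), $M_n$ is homotopy
equivalent to a complex of dimension at most $\dim(X)-nc\leq r-2$. Hence
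$H|_{M_n\times I}$ deforms to $*$ relative to $M_n\times\partial I$. By
homotopy extension for the pair
$$
\bigl(U_n\times I,\ (U_n\times\partial I)\cup(M_n\times I)\bigr),
$$
this extends to a deformation of $H$ relative to $U_n\times\partial I$. Its
final stage is the required homotopy.
\end{proof}

\begin{rem}
If $r\geq\dim(X)+2$, the cover needs no modification. Cover $X\times A$ by
$\cat(X\times A)+1$ categorical subcomplexes $U_i$, and put $M_i=U_i\cap X$.
The argument given for $W_n$ then shows that every $W_i$ is categorical. As
$X\times A$ is a retract of $X\times Z$, this recovers the equality
$\cat(X\times(A\rtimes B))=\cat(X\times A)$ of Stanley and Strom \cite{SS} in
that range.
\end{rem}

\end{document}
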